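\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\perf}{{\rm perf}}

\begin{document}

\title[Effective cycles on Hilbert modular varieties mod $p$]{On effective cycles on Hilbert modular varieties mod $p$: tautological classes and arc diagrams}
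\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Take the special fiber of a Hilbert modular variety of dimension $d$ at an arbitrary prime $p$. We determine its cone of effective tautological classes in every dimension $n$. The cone is simplicial, and its $\binom{d}{n}$ rays are spanned by explicit cycles indexed by periodic arc diagrams. This settles a question of S.~Cooper and W.~Goldring for these varieties. It extends to all dimensions the cone theorem for divisors and the nefness criterion, which concerns curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a totally real field of degree $d>1$, let $p$ be a prime and put $k=\overline{\FF}_p$. We allow $p=2$ and we allow $p$ to ramify in $F$. Throughout the paper:

\begin{itemize}
\item[i.] $X$ is the special fiber over $k$ of the Pappas--Rapoport model of a Hilbert modular variety for $F$, with a fixed polarization module and $\mu_N$-level structure, where $N\geq 4$ is prime to $p$. It is smooth of dimension $d$, and it is the usual moduli space if $p$ is unramified;
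\item[ii.] $X^\Sigma$ is a smooth projective toroidal compactification of $X$.
\end{itemize}

For a prime $\fp\mid p$ of $F$, with ramification index $e_\fp$ and residue degree $f_\fp$, put $d_\fp=e_\fp f_\fp$ and $q_\fp=p^{f_\fp}$. The $\fp$-part of the Hodge bundle is filtered by line bundles $\omega_{\fp,j}$. We index them by $j\in\ZZ$, periodically modulo $d_\fp$, as explained in \S\ref{sec:HMV}. Set
$$\ell_{\fp,j}:=p^{-\lfloor j/e_\fp\rfloor}c_1(\omega_{\fp,j}),\qquad\hbox{so that}\qquad \ell_{\fp,j+d_\fp}=q_\fp^{-1}\ell_{\fp,j}.$$
These classes generate the \emph{tautological ring} $R=\bigoplus_c R^c\subset \CH^\ast(X^\Sigma)_\QQ$. The work of E.~Goren and F.~Oort \cite{GO}, extended to ramified primes by D.~Reduzzi and L.~Xiao \cite{RX}, provides effective classes in $R$:\smallskip

$\bullet$ there are $d$ partial Hasse invariants $h_{\fp,j}$, and the class of the divisor of $h_{\fp,j}$ is a positive multiple of $\ell_{\fp,j-1}-\ell_{\fp,j}$;\smallskip

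$\bullet$ these divisors are smooth, cross normally and avoid the boundary. Their intersections are the closed \emph{Goren--Oort strata}, which for unramified $p$ are the closed Ekedahl--Oort strata.\smallskip

Call a class \emph{effective} if it is the class of a cycle with non-negative rational coefficients. Call it \emph{strata-effective} if the cycle can be taken to be a combination of closed strata. Working with general Shimura varieties of Hodge type, S.~Cooper and W.~Goldring \cite[\S1.3]{CG} ask whether effective tautological classes are strata-effective. They note that this can fail, and they propose to look for a larger natural supply of effective classes. They view the problem as the extension of the cone conjecture to higher codimension.

For Hilbert modular varieties the answer was known at the two ends of the range of dimensions. For divisors, F.~Diamond and P.~Kassaei \cite{DK1,DK2} and W.~Goldring and J.-S.~Koskivirta \cite{GK} proved that the weight of a non-zero modular form lies in the cone spanned by the weights of the partial Hasse invariants. For curves the problem is dual to the description of the nef cone, which for unramified $p$ was conjectured by Y.~Tian and L.~Xiao \cite{TX1} and proved by D.~Yang \cite{Yang}. Generically ordinary curves are also treated in \cite[\S1.6]{CG}. Here we solve the problem in all dimensions.

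To state the answer, introduce variables $x_{\fp,j}$, for $j\in\ZZ$, subject to $x_{\fp,j+d_\fp}=q_\fp x_{\fp,j}$. A \emph{site} is a pair $(\fp,j \bmod d_\fp)$. Choose a set $S$ of representatives $(\fp,j)$ of the $d$ sites. We record the tautological degrees of an $n$-cycle $Z$ in the polynomial
\begin{equation}\label{eq:PZ}
P_Z:=\sum_{I\subset S,\ |I|=n}\deg\bigl(\ell_I\cdot Z\bigr)\,x_I,\qquad \ell_I=\prod_{s\in I}\ell_s,\quad x_I=\prod_{s\in I}x_s.
\end{equation}
It does not depend on $S$.

A \emph{dot} is a variable $x_{\fp,j}$. An \emph{arc} is a difference $x_{\fp,j}-x_{\fp,i}$ with $i<j$; we call $i$ and $j$ its endpoints. A \emph{diagram} of degree $n$ is a product of $n$ dots and arcs in which no site occurs twice. The sites which do not occur are \emph{empty}. Translating a factor by $d_\fp$ only rescales it, and we identify diagrams which differ in this way. Thus a diagram is a periodic picture of dots and arcs on $\ZZ$, one for each $\fp$. It is \emph{reduced} if for every $\fp$:

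\begin{itemize}
\item[a.] there are no dots at $\fp$, or there are no empty sites at $\fp$;
\item[b.] every integer strictly between the endpoints of an arc is joined by an arc to another integer strictly between them.
\end{itemize}

There are $\binom{d}{n}$ reduced diagrams of degree $n$ and they are linearly independent; see Lemma \ref{lemma:straighten}. We prove:

\begin{theorem}\label{thm:main} Let $Z\subset X^\Sigma$ be a closed subvariety of dimension $n$. Then $P_Z$ is a linear combination of reduced diagrams of degree $n$ with non-negative coefficients.
\end{theorem}

The class of $Z$ is not assumed to be tautological. The second result says that these inequalities cannot be improved.

\begin{theorem}\label{thm:cycles} For every reduced diagram $D$ of degree $n$ there is an effective $n$-cycle $Y_D$ on $X^\Sigma$ whose class lies in $R^{d-n}$ and for which $P_{Y_D}$ is a positive multiple of $D$.
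\end{theorem}

The $Y_D$ are modelled on the Goren--Oort cycles of Tian and Xiao \cite{TX2}, which are iterated $\mathbb{P}^1$-bundles over smaller Shimura varieties, and on the fibers of those bundles. The reduced diagrams at one prime are essentially their periodic semi-meanders. We give a direct construction, valid for every $p$. Together the two theorems give

\begin{corollary}\label{cor:main} Let $0\leq n\leq d$.
\begin{itemize}
\item[1.] The classes $[Y_D]$, for $D$ reduced of degree $n$, form a basis of $R^{d-n}$. A class in $R^{d-n}$ is effective if and only if its coordinates in this basis are non-negative.
\item[2.] A class in $R^n$ has non-negative degree on all $n$-dimensional subvarieties of $X^\Sigma$ if and only if it has non-negative degree on these $Y_D$.
\item[3.] All effective classes in $R^c$ are strata-effective if and only if $c\in\{0,1,d\}$ or $d_\fp\leq 2$ for all $\fp\mid p$.
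\end{itemize}
\end{corollary}

For $n=d-1$ the $Y_D$ are the Hasse divisors, and (1) is the cone theorem recalled above. For $n=1$ and $p$ unramified, (2) says that $\bigotimes\omega_{\fp,j}^{k_{\fp,j}}$ is nef exactly when $pk_{\fp,j}\geq k_{\fp,j-1}$ for all $\fp$ and $j$, which is Yang's theorem. Neither result is used in our proof. In intermediate dimensions there are inequalities which do not come from products of nef tautological divisors; see Remark \ref{rmk:notproduct}.

Theorem \ref{thm:main} is proved by induction, and there are two cases. If no partial Hasse invariant vanishes on $Z$, Euler's identity recovers $P_Z$ from the intersections of $Z$ with the Hasse divisors, through operators which preserve positivity. Otherwise we regard the Dieudonn\'e module over $Z$ as a periodic walk in a Bruhat--Tits tree, and this walk turns back somewhere. Frobenius orients the tree, and the edges pointing in the positive direction carry effective divisor classes. At a suitable turning point this allows us to split off an arc and to shorten the walk. The argument depends on having rank two, and we make no claim about other Shimura varieties.

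\section{Walks of lattices}\label{sec:walks}

In this section $Z$ is an integral projective scheme over $k$ and $Z^\perf$ is its perfection. Vector bundles on $Z^\perf$, and maps between them, descend to $Z$ after pull-back by a power of Frobenius. Hence $\Pic(Z^\perf)=\Pic(Z)[1/p]$, and vector bundles on $Z^\perf$ have Chern classes acting on $\CH_\ast(Z)_\QQ$. Pull-back by Frobenius multiplies $c_i$ by $p^i$. We call an element of $\Pic(Z)_\QQ$ \emph{effective} if it is the class of an effective $\QQ$-Cartier divisor, possibly zero. A line bundle on $Z^\perf$ with a non-zero section has effective class.

Let $\cO$ be the ring of integers of a finite extension of $\QQ_p$, with uniformizer $\pi$ and residue field $\FF_q\subset k$. Put $\cW:=W(\cO_{Z^\perf})\otimes_{W(\FF_q)}\cO$. This sheaf of rings has no $\pi$-torsion and $\cW/\pi=\cO_{Z^\perf}$. Let $\sigma$ be its $\cO$-linear automorphism lifting the $q$-th power map.

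Let $\cN$ be obtained from a locally free $\cW$-module of rank $2$ by inverting $\pi$. A \emph{lattice} is a locally free $\cW$-submodule $L\subset \cN$ with $L[1/\pi]=\cN$. A \emph{vertex} is a lattice up to multiplication by powers of $\pi$. An \emph{edge} $a$ from $v$ to $v'$ is an inclusion $L\subset L'$ of representatives, up to the same scaling, such that $L'/L$ is a line bundle on $Z^\perf$. We put
$$\ell(a):=c_1(L'/L)\in\Pic(Z)_\QQ.$$
The kernel $L/\pi L'$ of $L'/\pi L'\to L'/L$ is also a line bundle. So $\pi L'\subset L$ is an edge from $v'$ to $v$, which we denote by $\overline{a}$.

\begin{definition} A \emph{walk} of period $m\geq 1$ on $Z$ consists of a module $\cN$ as above, a $\sigma^{-1}$-linear automorphism $\Phi$ of $\cN$, and edges $a_j$ from $v_j$ to $v_{j+1}$, for $j\in\ZZ$, such that $\Phi(a_j)=a_{j+m}$. We write $\ell_j:=\ell(a_j)$. The walk \emph{turns back} at $j$ if $a_j=\overline{a}_{j-1}$.
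\end{definition}

A walk restricts to a walk on any closed subvariety of $Z$.

\subsection{Hasse invariants}

\begin{lemma}\label{lemma:edges} Let $a$ and $b$ be edges of a walk, each taken with either orientation.
\begin{itemize}
\item[1.] We have $\ell(\Phi a)=q^{-1}\ell(a)$ and $\ell(\overline{a})=-\ell(a)$. Moreover $\ell(a)^2$ acts as zero on $\CH_\ast(Z)_\QQ$.
\item[2.] If $b$ starts where $a$ ends, there is a section $h(a,b)$ of a line bundle of class $\ell(a)-\ell(b)$ which is zero if and only if $b=\overline{a}$. Its formation commutes with restriction to subvarieties.
\end{itemize}
\end{lemma}

\begin{proof} (1) The first formula holds because $\Phi$ is $\sigma^{-1}$-linear. For the others we use Frobenius as G.~van der Geer does in \cite{vdG}. Let $a$ be $L\subset L'$. Both $L/\pi L$ and $L'/\pi L'$ are extensions of the line bundles attached to $a$ and $\overline{a}$. So they have the same Chern classes
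$$c_1=\ell(a)+\ell(\overline{a}),\qquad c_2=\ell(a)\ell(\overline{a}).$$
These classes are therefore the same at all vertices of the walk. Since $\Phi$ multiplies $c_i$ by $q^{-i}$, they vanish.

(2) Represent $a$ and $b$ by $L\subset L'\subset L''$. Let $h(a,b)\colon L''/L'\to L'/L$ be multiplication by $\pi$. It is zero if and only if $\pi L''\subset L$. In that case $L'/\pi L''\to L'/L$ is a surjection of line bundles, so that $\pi L''=L$. This last equality means that $b=\overline{a}$.
\end{proof}

The following is the main geometric input.

\begin{proposition}\label{prop:peak} Suppose that a walk on $Z$ turns back at some integer. Then there is $g\in\ZZ$ such that it turns back at $g$ and $\ell_g$ is effective.
\end{proposition}

\begin{proof} Let $K$ be the function field of $Z^\perf$. Then $\cW(K):=W(K)\otimes_{W(\FF_q)}\cO$ is a discrete valuation ring. Homothety classes of lattices in the generic fiber of $\cN$ are the vertices of a tree \cite[Ch.~II, \S1]{Serre}. For a non-empty affine open ${\rm Spec}(A)\subset Z^\perf$ we have $\cW(A)[1/\pi]\cap\cW(K)=\cW(A)$, because $A\to K$ is injective. Thus a lattice in $\cN$ is determined by its generic fiber. It follows that the vertices and edges of the walk form a tree $\cT$, on which $\Phi$ acts by an automorphism.

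Let $\cE$ be the set of oriented edges of $\cT$ given by Lemma \ref{lemma:tree}. We claim that $\ell(a)$ is effective for every $a\in\cE$. By Lemma \ref{lemma:edges}(2), if a path without backtracking has first edge $a$ and last edge $b$, then $\ell(a)-\ell(b)$ is effective. So it is enough to show that $\ell(b)$ is effective in each of the three cases of Lemma \ref{lemma:tree}(3).
\begin{itemize}
\item[i.] Here $q^{-1}\ell(b)=\pm\ell(b)$, so $\ell(b)=0$.
\item[ii.] Here $\ell(b)-\ell(\overline{\Phi b})=(1+q^{-1})\ell(b)$ is effective.
\item[iii.] Here $\ell(b)-\ell(\Phi b)=(1-q^{-1})\ell(b)$ is effective.
\end{itemize}
This proves the claim.

By hypothesis the walk crosses some edge in both directions. As $\cE$ is $\Phi$-stable, there are integers $j<g$ with $\overline{a}_j\in\cE$ and $a_g\in\cE$. Choose them with $g-j$ minimal. One of $a_{j+1}$ and $\overline{a}_{j+1}$ lies in $\cE$, so minimality forces $g=j+1$. Now $\overline{a}_{g-1}$ and $a_g$ are elements of $\cE$ starting at $v_g$. Hence they are equal, and $\ell_g$ is effective by the claim.
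\end{proof}

\subsection{Hilbert modular varieties}\label{sec:HMV}

We recall what we need about $X$; see \cite[\S\S2--3]{RX}. Fix $\fp$ and drop it from the notation. Let $\cO=\cO_{F,\fp}$. Number the embeddings of its residue field into $k$ as $\tau_r$, for $r\in\ZZ$, with $\tau_{r+1}=\tau_r^p$. The $\tau_r$-part of the Hodge bundle of the universal abelian scheme comes with a filtration
$$0=\mathcal{F}_r^0\subset\mathcal{F}_r^1\subset\cdots\subset\mathcal{F}_r^e$$
whose graded pieces are line bundles killed by $\pi$. We put $\omega_{re+i}:=\mathcal{F}_r^{i+1}/\mathcal{F}_r^i$ for $0\leq i<e$.

If $e\nmid j$, the partial Hasse invariant $h_j\colon\omega_j\to\omega_{j-1}$ is multiplication by $\pi$. If $e\mid j$, the map $h_j\colon \omega_j\to\omega_{j-1}^{p}$ is obtained by dividing by $\pi^{e-1}$ in de Rham cohomology and applying Verschiebung. These bundles and maps extend to $X^\Sigma$, and the $h_j$ are invertible along the boundary.

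We use two standard positivity facts. First, the determinant of the Hodge bundle is nef and big on $X^\Sigma$, since it comes from an ample class on the minimal compactification. Second, some linear combination of the $\ell_{\fp,j}$ is ample on $X$. Indeed, the determinant of the Hodge bundle is ample on the moduli space without filtrations, and $X$ is closed in a product of flag bundles over that space.

\begin{lemma}\label{lemma:HMVwalk} Let $Z\subset X$ be a projective subvariety. For every $\fp$ there is a walk of period $d_\fp$ on $Z$, with $q=q_\fp$, whose classes $\ell_j$ are the restrictions of the $\ell_{\fp,j}$. It turns back at $j$ if and only if $h_{\fp,j}$ vanishes on $Z$.
\end{lemma}

\begin{proof} Evaluate the contravariant Dieudonn\'e crystal of the universal abelian scheme on $W(\cO_{Z^\perf})$, and let $M_r$ be its $\tau_r$-part at $\fp$. It is a module over $W(\cO_{Z^\perf})\otimes_{\tau_r}\cO$, complete and without $\pi$-torsion. The quotient $M_r/\pi M_r$ is finitely presented with fibers of dimension $2$ over a reduced scheme. Hence $M_r$ is locally free of rank $2$.

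The module $M_r/pM_r$ is the $\tau_r$-part of de Rham cohomology. Let $N_r^i\subset M_r$ be the inverse image of $\mathcal{F}_r^i$. Verschiebung is an injective map $V\colon M_{r+1}\to M_r$, semilinear for the inverse of Frobenius, and
$$N_r^0=pM_r,\qquad N_r^e=VM_{r+1}.$$
Each $N_r^i$ is locally free, by descending induction on $i$: it is the kernel of a surjection from $N_r^{i+1}$ onto a line bundle on $Z^\perf$. In $\cN:=M_0[1/p]$ put
$$L_{re+i}:=(p^{-1}V)^r(N_r^i)\quad(0\leq i\leq e),\qquad \Phi:=(p^{-1}V)^f.$$
The two definitions of $L_{re}$ agree. The inclusions $L_j\subset L_{j+1}$ form a walk of period $ef$, and $L_{j+1}/L_j$ has class $p^{-\lfloor j/e\rfloor}c_1(\omega_j)$. As $\pi p^{-1}$ is a unit times $\pi^{1-e}$, the section $h(a_{j-1},a_j)$ is $h_j$ up to a unit and a Frobenius twist. We conclude by Lemma \ref{lemma:edges}(2).
\end{proof}

Let $\cV_n$ be the $\QQ$-vector space spanned by the $x_I$ with $I\subset S$ and $|I|=n$.

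\begin{lemma}\label{lemma:ring} We have $\ell_s^2=0$ in $R$ for all $s$, and $\Delta:=\deg(\ell_S)$ is positive. For $J\subset S$,
\begin{equation}\label{eq:complement} P_{\ell_J}=\Delta\cdot x_{S\smallsetminus J}.\end{equation}
In particular $\eta\mapsto P_\eta$ is an isomorphism $R^{d-n}\to\cV_n$.
\end{lemma}

\begin{proof} Each component of the divisor of $h_j$ is a projective subvariety of $X$. On it $\ell_{j-1}+\ell_j=0$, by Lemmas \ref{lemma:HMVwalk} and \ref{lemma:edges}. Hence $(\ell_{j-1}-\ell_j)(\ell_{j-1}+\ell_j)=0$ in $R$. So $\ell_j^2$ is independent of $j$, and it vanishes because $\ell_{j+d_\fp}=q_\fp^{-1}\ell_j$. The top power of the determinant of the Hodge bundle is then a positive multiple of $\ell_S$, which gives $\Delta>0$. Formula (\ref{eq:complement}) follows from the definition of $P$. The last claim follows because the $\ell_J$ span $R$.
\end{proof}

\section{The cycles $Y_D$}\label{sec:cycles}

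We prove Theorem \ref{thm:cycles}. Fix a reduced diagram $D$ of degree $n$. If $n=d$ we take $Y_D=[X^\Sigma]$, so assume $n<d$.

\subsection{The class}

Make a list of pairs of integers $(i,j)$, treating one prime $\fp$ after another. For a given $\fp$, first list the arcs of $D$ at $\fp$, one from each translation class, by increasing length $j-i$. Then, for each empty site $i$ modulo $d_\fp$, list the pair $(i,i')$ in which $i'$ is the smallest empty integer larger than $i$. The list has $d-n$ entries. Put
$$\eta_D:=\prod_{(i,j)}(\ell_i-\ell_j)\in R^{d-n}.$$

\begin{lemma}\label{lemma:list} The list has the following properties.
\begin{itemize}
\item[1.] For each entry $(i,j)$, the set of integers strictly between $i$ and $j$ is a disjoint union of intervals $[a,b]$ such that $(a,b)$ is a translate of an earlier entry.
\item[2.] The $d-n$ classes $\ell_i+\ell_j$ are linearly independent in $R^1$.
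\item[3.] $P_{\eta_D}$ is a positive multiple of $D$.
\end{itemize}
\end{lemma}

\begin{proof} (1) By condition (b) arcs do not cross, and they pass over no dot and no empty site. If $(i,j)$ is an arc, take for $(a,b)$ the maximal arcs lying under it. If $i$ and $j$ are consecutive empty integers, there are no dots by condition (a), and we take the maximal arcs between $i$ and $j$.

(2) Distinct arcs involve disjoint sets of sites, none of them empty. Suppose that there are $m\geq1$ empty sites at $\fp$, and let $i_0<\cdots<i_m=i_0+d_\fp$ be consecutive empty integers. The classes $\ell_{i_{t-1}}+\ell_{i_t}$, for $1\leq t\leq m$, have determinant $1-(-1)^mq_\fp^{-1}\neq0$ with respect to $\ell_{i_0},\ldots,\ell_{i_{m-1}}$.

(3) As squares vanish, we have
\begin{equation}\label{eq:cycle}\prod_{t=1}^m(\ell_{i_{t-1}}-\ell_{i_t})=\bigl(1+(-1)^mq_\fp^{-1}\bigr)\,\ell_{i_0}\cdots\ell_{i_{m-1}}.\end{equation}
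So $\eta_D$ is a positive multiple of the product of the $\ell_i-\ell_j$ over the arcs and of the $\ell_i$ over the empty sites. Choose $S$ to contain all the indices occurring in this product, and apply (\ref{eq:complement}).
\end{proof}

\subsection{The construction}

Let $Y\subset X$ be a projective subvariety. Say that an entry $(i,j)$ of the list \emph{closes} on $Y$ if $v_i=v_{j+1}$ in the walk on $Y$ for the corresponding prime. The same then holds for its translates, by applying $\Phi$.

Suppose that all entries before $(i,j)$ close on $Y$. By Lemma \ref{lemma:list}(1) we have $v_{i+1}=v_j$, so the section $h(a_i,a_j)$ is defined on $Y$. The entry $(i,j)$ closes on a subvariety of $Y$ exactly when this section vanishes on it. On such a subvariety $a_j=\overline{a}_i$, and hence $\ell_i+\ell_j=0$.

For $1\leq r\leq d-n$ we construct an effective cycle $Y_r$ of dimension $d-r$, whose components are projective subvarieties of $X$, such that:
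\begin{itemize}
\item[i.] the class of $Y_r$ is the product of the first $r$ factors of $\eta_D$;
\item[ii.] the first $r$ entries close on every component of $Y_r$.
\end{itemize}
The first entry has the form $(j-1,j)$, and we take for $Y_1$ the appropriate positive multiple of the divisor of $h_j$.

Given $Y_r$ with $r<d-n$, let $(i,j)$ be the next entry and let $Y$ be a component of $Y_r$. We claim that $h(a_i,a_j)$ is not zero on $Y$. If it were, $r+1$ of the classes in Lemma \ref{lemma:list}(2) would vanish on $Y$. The image of $R^1$ in $\Pic(Y)_\QQ$ would then be spanned by $d-r-1$ of the classes $\ell_s$. Since these have square zero, every element of $R^1$ would have top self-intersection zero on $Y$. This is impossible, as $R^1$ contains a class which is ample on $Y$.

Thus $h(a_i,a_j)$ defines on each component of $Y_r$ an effective $\QQ$-Cartier divisor of class $\ell_i-\ell_j$. Let $Y_{r+1}$ be the sum of these divisors, weighted by the multiplicities of the components. It satisfies (i) and (ii).

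Finally put $Y_D:=Y_{d-n}$. Its class is $\eta_D$, and Theorem \ref{thm:cycles} follows from Lemma \ref{lemma:list}(3).\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The setup}

The induction shortens the walks, so we work in a setting which is independent of $X$. Let $Z$ be an integral projective $k$-scheme of dimension $n$ with a finite, possibly empty, family of walks. We still index the walks by the letter $\fp$, and write $d_\fp$ for the period and $q_\fp$ for the cardinality of the residue field. Sites, diagrams, the space $\cV_n$ and the polynomial $P_Z$ are defined as before. Let
$$\cC_n\subset\cV_n$$
be the cone of non-negative rational combinations of \emph{all} diagrams of degree $n$. By Lemma \ref{lemma:straighten} it is generated by the reduced ones. We will deduce Theorem \ref{thm:main} from

\begin{theorem}\label{thm:walks} In this setting $P_Z\in\cC_n$.
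\end{theorem}

Let $\partial_{\fp,j}$ be the derivation which sends $x_{\fp,j}$ to $1$ and kills the variables at the other sites. Note that $\partial_{\fp,j+d_\fp}=q_\fp^{-1}\partial_{\fp,j}$. Since $\ell_s^2$ acts as zero, we have
\begin{equation}\label{eq:derivative} P_{\ell_s\cdot Z}=\partial_sP_Z.\end{equation}

\subsection{Reduction steps}

The first step deals with walks which never turn back. For a polynomial $Q$ in the variables $x_s$, $s\in S$, let $\langle Q\rangle$ be the result of deleting all monomials divisible by the square of a variable. Put
$$w_{\fp,g}:=x_{\fp,g}+x_{\fp,g+1}+\cdots+x_{\fp,g+d_\fp-1}.$$

\begin{lemma}\label{lemma:raise} If $Q\in\cC_{n-1}$, then $\langle w_{\fp,g}Q\rangle\in\cC_n$.
\end{lemma}

\begin{proof} We may assume that $Q$ is a diagram, and we omit $\fp$. The sum $w_g$ has one term for each site at $\fp$. The term at a dot of $Q$ contributes zero. The term at an empty site adds a dot to $Q$.

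The remaining terms come in pairs, one pair for each arc $x_j-x_i$ of $Q$. Such a pair is $q^\alpha x_i+q^\beta x_j$, where $i+\alpha d_\fp$ and $j+\beta d_\fp$ lie in $[g,g+d_\fp-1]$. As $i<j$ we have $\alpha\geq\beta$. Now
$$\bigl\langle(q^\alpha x_i+q^\beta x_j)(x_j-x_i)\bigr\rangle=(q^\alpha-q^\beta)\,x_ix_j.$$
So the pair replaces the arc by two dots, with a non-negative coefficient.
\end{proof}

\begin{proposition}\label{prop:euler} Let $n\geq1$ and $P\in\cV_n$. Suppose that $(\partial_{\fp,g-1}-\partial_{\fp,g})P$ lies in $\cC_{n-1}$ for all $\fp$ and $g$. Then $P\in\cC_n$.
\end{proposition}

\begin{proof} Fix $\fp$. We have $w_{g+1}-w_g=(q-1)x_g$, and the operator $w_g\partial_g$ depends only on $g$ modulo $d_\fp$. Summation by parts gives
$$\sum_{g=1}^{d_\fp}w_g(\partial_{g-1}-\partial_g)=(q-1)\sum_{g=0}^{d_\fp-1}x_g\partial_g.$$
Now sum over $\fp$ and use Euler's identity for the homogeneous polynomial $P$. Since $\langle P\rangle=P$, we obtain
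$$nP=\sum_\fp\frac{1}{q_\fp-1}\sum_{g=1}^{d_\fp}\bigl\langle w_{\fp,g}\cdot(\partial_{\fp,g-1}-\partial_{\fp,g})P\bigr\rangle.$$
Every term lies in $\cC_n$ by Lemma \ref{lemma:raise}.
\end{proof}

The second step removes a turning point. Suppose that the walk indexed by $\fp$ turns back at $g$, so that $\ell_{g-1}=-\ell_g$. We define a new family of walks on $Z$, with fewer sites, and write $P'$ for the associated polynomials.

If $d_\fp=1$, then $\ell_g=q^{-1}\ell_{g-1}$ as well, and so $\ell_g=0$. We discard this walk, and we have
\begin{equation}\label{eq:one} P_Z=P'_Z.\end{equation}

If $d_\fp\geq2$, we delete the edges $a_j$ with $j\equiv g-1$ or $j\equiv g$ modulo $d_\fp$. Since $v_{g-1}=v_{g+1}$, the remaining edges, in their given order, form a walk of period $d_\fp-2$ for the same $\Phi$. For $d_\fp=2$ no edge remains and we discard the walk. The surviving edges keep their classes and their variables. Choose $S$ to contain $g-1$ and $g$. As $\ell_{g-1}=-\ell_g$ and $\ell_g^2$ acts as zero, (\ref{eq:PZ}) gives
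\begin{equation}\label{eq:two} P_Z=P'_Z+(x_g-x_{g-1})\,P'_{\ell_g\cdot Z}.\end{equation}

In both cases a diagram for the new family is a diagram for the old one, in which the deleted sites are empty. In the second case its product with $x_g-x_{g-1}$ is also a diagram.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:walks}] We use induction on $n$ and, for fixed $n$, on the number of sites. If $n=0$ then $P_Z=1$. If $n>0$ and there are no sites then $P_Z=0$. In the remaining cases, the induction hypothesis applies to the components of any effective divisor on $Z$, for any family of walks.

Suppose that no walk turns back. By Lemma \ref{lemma:edges}(2) all the classes $\ell_{\fp,g-1}-\ell_{\fp,g}$ are effective on $Z$. By (\ref{eq:derivative}) and induction, $P_Z$ satisfies the hypothesis of Proposition \ref{prop:euler}. Hence $P_Z\in\cC_n$.

Suppose that some walk turns back. By Proposition \ref{prop:peak} it does so at an integer $g$ for which $\ell_g$ is effective. Remove this turning point as above. Then $P'_Z$ is a non-negative combination of diagrams, because there are fewer sites. So is $P'_{\ell_g\cdot Z}$, because $\ell_g\cdot Z$ is represented by an effective cycle of dimension $n-1$. By (\ref{eq:one}) or (\ref{eq:two}) we get $P_Z\in\cC_n$.
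\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}] By Lemma \ref{lemma:straighten} it is enough to show that $P_Z\in\cC_n$. We use induction on $n$, the case $n=0$ being clear. If some $h_{\fp,g}$ vanishes on $Z$, then $Z$ is a projective subvariety of $X$, and we apply Lemma \ref{lemma:HMVwalk} and Theorem \ref{thm:walks}. Otherwise all the classes $\ell_{\fp,g-1}-\ell_{\fp,g}$ are effective on $Z$. Formula (\ref{eq:derivative}) holds on $X^\Sigma$ by Lemma \ref{lemma:ring}. We conclude by induction and Proposition \ref{prop:euler}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}] Claims (1) and (2) follow from Theorems \ref{thm:main} and \ref{thm:cycles}, together with Lemmas \ref{lemma:ring} and \ref{lemma:straighten}.

For (3), the effective cone in $R^c$ has $\binom{d}{c}$ extremal rays by (1). There are also $\binom{d}{c}$ closed strata $X_T$ of codimension $c$, one for each set $T=\coprod T_\fp$ of $c$ sites. So the strata span the effective cone if and only if they lie on distinct extremal rays.

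The class of $X_T$ is a positive multiple of $\prod_{(\fp,j)\in T}(\ell_{\fp,j-1}-\ell_{\fp,j})$. By (\ref{eq:complement}) and (\ref{eq:cycle}), up to a positive scalar, $P_{X_T}$ is a product of factors indexed by the primes. The factor at $\fp$ is $1$ if $|T_\fp|=d_\fp$. Otherwise, each maximal string $\{j+1,\ldots,j+r\}$ of cyclically consecutive elements of $T_\fp$ contributes
\begin{equation}\label{eq:string} x_{j+r}-x_{j+r-1}+\cdots+(-1)^rx_j,\end{equation}
and each site at $\fp$ not occurring in these sums contributes a dot.

If $c\in\{0,1,d\}$, or if all $d_\fp\leq2$, then $|T_\fp|\in\{0,1,d_\fp\}$ for every $T$ and $\fp$. In this case the $P_{X_T}$ are positive multiples of distinct reduced diagrams.

Suppose instead that $2\leq c\leq d-1$ and $d_\fp\geq3$ for some $\fp$. We can choose $T$ so that $T_\fp$ is a single string of length $r=\min(c,d_\fp-1)\geq2$. Then (\ref{eq:string}) is a sum of at least two arcs or dots on disjoint sites. Hence $P_{X_T}$ is a sum of non-proportional elements of $\cC_{d-c}$, and it is not extremal.
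\end{proof}

The extremal cycles without empty sites are rigid, in the following sense.

\begin{proposition} Let $D$ be a reduced diagram of degree $n$ with no empty site. Let $Z\subset X^\Sigma$ be a subvariety such that $P_Z$ is a positive multiple of $D$. Then $Z$ is a component of $Y_D$.
\end{proposition}

\begin{proof} We may assume $n<d$. For an arc $(i,j)$ of $D$ we have $(\partial_i-\partial_j)D=-2D'$, where $D'$ is the diagram obtained by removing the arc. The cone $\cC_{n-1}$ contains no line, so it does not contain $-D'$. By Theorem \ref{thm:main} and (\ref{eq:derivative}), the class $\ell_i-\ell_j$ is therefore not effective on $Z$. So the sections used in \S\ref{sec:cycles} vanish on $Z$, one after the other. Hence $Z$ lies in the support of $Y_D$, which has dimension $n$.
\end{proof}

\begin{remark}\label{rmk:notproduct} Let $p$ be inert and $d\geq6$. Put $y_j=x_j-x_{j-1}$ and $\xi_j=\sum_{i\geq j}\ell_i$, a convergent geometric series. The $y_j$ are the reduced diagrams of degree $1$, and $\sum\xi_jy_j=\sum\ell_jx_j$, with both sums taken over one period. So the $\xi_j$ span the nef cone in $R^1$. Moreover, the degree of $\prod\xi_j^{m_j}$ on $Z$ is $\prod m_j!$ times the coefficient of $\prod y_j^{m_j}$ in $P_Z$. Consider the reduced diagrams
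\begin{align*}
D_j&=y_j(y_{j-1}+y_j+y_{j+1})(y_{j-2}+\cdots+y_{j+2}),\\
D&=y_0y_2(y_{-1}+\cdots+y_3),
\end{align*}
and the class $\delta=3\xi_0^2\xi_2-\xi_0^3$. Every reduced diagram of degree $3$ has non-negative coefficients in the $y_j$, and only $D_0$ involves $y_0^3$. The class $\delta$ has degree zero on $Y_{D_0}$ and $Y_{D_2}$, and positive degree on $Y_D$. By Corollary \ref{cor:main}(2) it has non-negative degree on every threefold in $X^\Sigma$.

On the other hand, every monomial occurring in $D$ occurs in $D_0$ or in $D_2$. So a monomial in the $\xi_j$ which has degree zero on $Y_{D_0}$ and $Y_{D_2}$ also has degree zero on $Y_D$. Therefore $\delta$ is not a non-negative combination of products of nef classes in $R^1$.
\end{remark}

\section{Appendix I: arc diagrams}

The lemma below is a periodic form of the classical procedure for uncrossing chord diagrams, familiar from the theory of Temperley--Lieb algebras; compare \cite{GL} and \cite{TX2}. We give the proof because we need the signs.

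\begin{lemma}\label{lemma:straighten} Every diagram of degree $n$ is a non-negative rational combination of reduced diagrams of degree $n$. The latter form a basis of $\cV_n$.
\end{lemma}

\begin{proof} A diagram is a product of diagrams at the individual $\fp$. So we may assume that there is only one, with period $m$ and $x_{j+m}=qx_j$. We use induction on the number of dots and then on the product of the lengths of the arcs.

For $j-m<i<j$ we have
\begin{equation}\label{eq:dot}(q-1)x_j=q(x_j-x_i)+(x_{i+m}-x_j).\end{equation}
If condition (a) fails, apply this to a dot $j$ and an empty site $i$. The number of dots drops.

If some arc has length $j-i>m$, write $x_j-x_i=(x_{j-m}-x_i)+(q-1)x_{j-m}$. Then expand the last term by (\ref{eq:dot}), using the site of $i$. This expresses the arc through shorter arcs on the same two sites.

Assume now that all arcs have length less than $m$, and that condition (b) fails for an arc $(i,j)$ and an integer $i<t<j$. If $t$ is empty, or is a dot, use respectively
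\begin{align*}
x_j-x_i&=(x_j-x_t)+(x_t-x_i),\\
x_t(x_j-x_i)&=x_i(x_j-x_t)+x_j(x_t-x_i).
\end{align*}
Otherwise $t$ is an endpoint of another arc, which crosses $(i,j)$. Call the four endpoints $r<s<u<v$ and use
$$(x_u-x_r)(x_v-x_s)=(x_s-x_r)(x_v-x_u)+(x_v-x_r)(x_u-x_s).$$
The same identity holds with each $x_j$ replaced by the integer $j$, so both terms on the right have a smaller product of lengths. In all three cases the number of dots is unchanged and the product of the lengths drops. This proves the first claim.

Monomials are diagrams, so the reduced diagrams span $\cV_n$. It remains to see that there are at most $\binom{m}{n}$ of them. By (a), a reduced diagram has $n$ arcs and no dots if $2n\leq m$. It has $m-n$ arcs and no empty sites if $2n>m$. In either case it is determined by its arcs. By (b), the arcs are determined by the periodic set of their right endpoints. Indeed, the partner of a right endpoint $j$ is the largest $i<j$ such that exactly half of the integers in $[i,j]$ are right endpoints. This gives the bound.
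\end{proof}

\section{Appendix II: automorphisms of trees}

A path without backtracking in a tree is a non-empty sequence of consecutive oriented edges in which no edge is followed by its reverse.

\begin{lemma}\label{lemma:tree} Let $\Phi$ be an automorphism of a tree $\cT$. There is a $\Phi$-stable set $\cE$ of oriented edges such that:
\begin{itemize}
\item[1.] every edge has at least one orientation in $\cE$;
\item[2.] at most one element of $\cE$ starts at any given vertex;
\item[3.] every $a\in\cE$ is the first edge of a path without backtracking whose last edge $b$ has one of the following properties:
\begin{itemize}
\item[i.] $\Phi b=b$ or $\Phi b=\overline{b}$;
\item[ii.] $b,\overline{\Phi b}$ is a path without backtracking;
\item[iii.] there is a path without backtracking with first edge $b$ and last edge $\Phi b$.
\end{itemize}
\end{itemize}
\end{lemma}

\begin{proof} By a result of J.~Tits \cite[Ch.~I, \S6.4]{Serre}, $\Phi$ fixes a vertex, reverses an edge, or acts by a non-trivial translation on a line in $\cT$.

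In the first case choose a fixed vertex and orient all edges towards it. Let $b$ be the last edge of the path from $a$ to that vertex. If $\Phi b=b$ then (i) holds, and otherwise (ii) holds.

In the second case put both orientations of the reversed edge in $\cE$, and orient all other edges towards it. We can take for $b$ one of its two orientations, and (i) holds.

In the third case orient all edges towards the end of the line in whose direction $\Phi$ translates. The ray from $a$ to this end contains an edge $b$ of the line, and (iii) holds.
\end{proof}

\end{document}
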